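\documentclass[a4paper,10pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}
\begin{frontmatter}
\title{An Exchange Argument for Equilibrium in Production Chains with
  Multiple Upstream Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In this paper, we give a short proof of the theorem of \cite{yz} that the
  equilibrium price in a production chain with multiple upstream partners
  exists, is unique, and is globally stable. In place of a fixed point
  theorem we use one inequality: tasks placed far enough upstream can be
  handed to the most downstream firm without raising total cost. It follows
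  that iteration reaches the equilibrium price exactly, within a number of
  steps for which we give a sharp bound. A separate elementary argument
  covers the stochastic version of the model.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A finished good usually passes through several layers of suppliers, and each
change of hands is costly. In the view of \cite{coase}, firms weigh these
transaction costs against the rising cost of organizing more work
internally. This balance determines both the size of firms and the depth of
the networks they form.

We consider the formalization of this idea due to \cite{kns}. Each firm
performs some tasks itself and divides the rest among upstream partners, who
face the same problem on a smaller scale. The equilibrium price function is
a fixed point of a Bellman operator $T$. Transaction costs enter $T$ as a
discount factor $\delta>1$, so the usual contraction argument is not
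available. \cite{kns} obtain existence, uniqueness, and global stability
when each firm has one partner, and existence when it may have several. The
full result for multiple partners is the main theorem of \citet[Theorem
3.2]{yz}.

Their proof rests on the fixed point theorem of \cite{du} for ordered Banach
spaces. After checking that $T$ preserves continuity, they show that it is
increasing and concave, that it does not raise the top of a certain order
interval, and that it raises the bottom by a fixed fraction of the width of
the interval. Du's theorem then supplies the limit of the iterates and its
uniqueness.

Our main contribution is a proof that needs neither that theorem nor any
substitute for it. The $n$th iterate $T^np$ is the least cost of production
when layers $0,\ldots,n-1$ do the work and anything left over is bought from
layer $n$ at the prices $p$. A unit of leftover tasks is marked up $n$ times
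and so costs at least $\delta^nc'(0)$, where $c$ is the cost of in-house
production. The most downstream firm could perform the same tasks at a unit
cost of at most $c'(1)$. Once $\delta^nc'(0)\geq c'(1)$, nothing needs to be
left over, and $T^np$ does not depend on $p$. Existence, uniqueness, and
global stability follow at once. Of the earlier proof we retain only the
routine verification that $T$ maps the order interval into itself.

The argument also gives a stronger conclusion, since the iterates equal the
equilibrium price after finitely many steps. As a second contribution, we
show that our bound on the number of steps is sharp. Third, we prove finite
convergence in the stochastic model of \cite{yz}. The proof of the main
theorem depends on neither of these additions.

The theory of monotone concave operators goes back to \cite{kras}.
\cite{knsz} use Du's theorem to develop dynamic programming with negative
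discount rates, and their Proposition~5.1 treats multiple partners within
that theory. Other approaches to dynamic programs without contractivity
include \cite{kami}, \cite{bert}, and \cite{psy}.

Several of our ingredients have precedents. Reading $T^np$ as a finite
horizon problem with terminal cost $p$ is standard \citep[see,
e.g.,][Section 4.2]{bert}. With a single partner, finite convergence is
known: \cite{kns} show that the iterates agree on longer and longer
intervals of stages \citep[see also][Proposition A.11]{knsz}, and we adapt
their induction for the stochastic model. Closest to our main argument are
the planner's problems in \citet[Sections 2 and 5.1]{knsz}, in which the
number of partners is fixed. Their Euler equation compares the marginal
costs of adjacent layers, and our inequality is the corresponding comparison
between the first layer and the last. Our point is that this comparison,
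applied to the terminal term of $T^np$, proves the whole theorem, even when
firms choose their numbers of partners and the problem is not convex.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:eq} presents
the main theorem. Section~\ref{sec:com} discusses the number of iterations,
Section~\ref{sec:st} treats stochastic choices, and Section~\ref{sec:con}
offers closing remarks. Proofs are collected in the appendices, that of the
main theorem in \ref{app:1}.

\section{The Model}
\label{sec:model}

We keep the notation and assumptions of \cite{yz}. Stages of production are
the points of $X=[0,1]$, and $\N=\{1,2,\ldots\}$. A firm that delivers the
good at stage $s$ buys an amount $t\in[0,s]$ of tasks, in equal shares, from
$k\in\N$ partners. It performs the remaining tasks at cost $c(s-t)$, where
$c:X\to\R_+$. Its purchases are valued by a price function $p:X\to\R_+$ and
marked up by a factor $\delta>1$. Dealing with $k$ partners costs a further
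$g(k)$, where $g:\N\to\R_+$.

\begin{assumption}
  \label{c}
  We have $c(0)=0$ and $c'(0)>0$, with $c$ strictly convex, strictly
  increasing, and differentiable on $X$.\footnote{Derivatives at the
    endpoints are one-sided. In particular $c'(1)$ is finite, as it is in
    \citet[proof of Lemma B.2]{yz}.}
\end{assumption}

\begin{assumption}
  \label{g}
  We have $0=g(1)<g(2)<\cdots$ and $\lim_{k\to\infty}g(k)=\infty$.
\end{assumption}

The firm chooses $t$ and $k$ to minimize its total cost
$c(s-t)+g(k)+\delta kp(t/k)$, and it receives $p(s)$ for its output.

\section{Equilibrium}
\label{sec:eq}

Free entry drives profits to zero at every stage. An equilibrium price
function is therefore a fixed point of the operator
\begin{equation}
  \label{eq:T}
  Tp(s):=\min_{\substack{0\leq t\leq s\\ k\in\N}}
  \left\{c(s-t)+g(k)+\delta kp(t/k)\right\}.
\end{equation}
Put $u_0(s)=c'(0)s$ and $v_0(s)=c(s)$, so that $u_0\leq v_0$ by convexity.
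We write $[u_0,v_0]$ for the set of continuous functions $p$ on $X$ with
$u_0\leq p\leq v_0$. Every such function has $p(0)=0$.

\subsection{The Exchange Argument}

Before stating the theorem, we describe the iterates of $T$. A \emph{plan of
  depth $n$ for $s$} consists of numbers of partners
$k_0,\ldots,k_{n-1}\in\N$ and amounts $x_0,\ldots,x_n\geq0$ such that
\begin{equation}
  \label{eq:plan}
  \sum_{i=0}^nK_ix_i=s,
  \qquad\text{where } K_0=1 \text{ and } K_{i+1}=K_ik_i.
\end{equation}
Thus layer $i$ has $K_i$ firms, each responsible for an amount $x_i$ of
tasks. If the output of layer $n$ is bought at the prices $p$, the cost of
the plan is
\begin{equation}
  \label{eq:cost}
  \sum_{i=0}^{n-1}\delta^iK_i\left[c(x_i)+g(k_i)\right]+\delta^nK_np(x_n).
\end{equation}
Substituting \eqref{eq:T} into itself shows that $T^np(s)$ is the least cost
of such a plan (Lemma~\ref{unroll}).

The exchange hands all $m=K_nx_n$ tasks of layer $n$ to the single firm in
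layer~0. This adds at most $c'(1)m$ to the cost and saves at least
$\delta^nc'(0)m$. It also removes the only term of \eqref{eq:cost} that
involves $p$, which leads to the following theorem.

\begin{thm}
  \label{main}
  Let Assumptions~\ref{c} and \ref{g} hold, and let $N$ be the least
  positive integer with $\delta^Nc'(0)\geq c'(1)$. Then $T$ has exactly one
  fixed point $p^*$ in $[u_0,v_0]$, and
  \begin{equation*}
    T^np=p^*\qquad\text{for all } p\in[u_0,v_0] \text{ and all } n\geq N.
  \end{equation*}
\end{thm}

In particular $T^np\to p^*$ uniformly for every $p\in[u_0,v_0]$, so this
statement contains Theorem~3.2 of \cite{yz}.

\subsection{Properties of the Solution}

The proof identifies the equilibrium price as the value of a finite
dimensional problem. For every $n\geq N$,
\begin{equation}
  \label{eq:pstar}
  p^*(s)=\min\left\{\sum_{i=0}^{n-1}\delta^iK_i\left[c(x_i)+g(k_i)\right]:
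    \sum_{i=0}^{n-1}K_ix_i=s,\ x_i\geq0,\ k_i\in\N\right\}.
\end{equation}
Hence $N$ layers of firms always suffice, whatever $g$ may be.
Propositions~3.3 and 3.4 of \cite{yz} can be read off from this formula.

\begin{prop}
  \label{props}
  The price $p^*(s)$ is strictly increasing in $s$. It does not fall when
  $\delta$ or $g$ is raised.
\end{prop}

\section{Computation}
\label{sec:com}

By Theorem~\ref{main}, exact iteration of $T$ can be stopped after
\begin{equation*}
  N=\left\lceil\frac{\ln c'(1)-\ln c'(0)}{\ln\delta}\right\rceil
\end{equation*}
steps. For $c(s)=e^{10s}-1$, one of the examples in \cite{yz}, we get
$N=105$ when $\delta=1.1$ and $N=1005$ when $\delta=1.01$. This is
consistent with the slowdown they report for $\delta$ near
1.\footnote{\citet[Section 4]{yz} also propose a non-iterative algorithm on
  a grid. Its convergence is a separate result, which we do not revisit in
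  either version of the model.} No smaller bound in terms of $\delta$,
$c'(0)$, and $c'(1)$ is possible.

\begin{prop}
  \label{sharp}
  For any $\delta>1$ and $0<a<b$, there are $c$ and $g$ satisfying
  Assumptions~\ref{c} and \ref{g} such that $c'(0)=a$, $c'(1)=b$, and
  $T^{N-1}u_0\neq p^*$.
\end{prop}

\section{Stochastic Choices}
\label{sec:st}

In the stochastic model of \cite{yz}, a firm chooses a search effort
$\lambda\geq0$ and obtains $k$ partners, where $k-1$ is Poisson with mean
$\lambda$. In particular, $\lambda=0$ gives $k=1$ with certainty. Writing
$\E^\lambda$ for the expectation over $k$, the operator becomes
\begin{equation}
  \label{eq:T2}
  \tilde Tp(s):=\min_{\substack{0\leq t\leq s\\ \lambda\geq0}}
  \left\{c(s-t)+\E^\lambda\left[g(k)+\delta kp(t/k)\right]\right\}.
\end{equation}
The exchange argument does not carry over directly, because the amount that
reaches layer $n$ is unknown when the first firm makes its choice. We
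instead apply the induction over stages of \cite{kns} to the iterates of
$u_0$ and $v_0$, with a lower bound on slopes taking the place of convexity.
Since the derivative of a differentiable convex function is continuous, we
can fix $h\in(0,1]$ with $c'(h)\leq\delta c'(0)$.

\begin{thm}
  \label{main:st}
  Under Assumptions~\ref{c} and \ref{g}, $\tilde T$ has exactly one fixed
  point $\tilde p^*$ in $[u_0,v_0]$, and $\tilde T^np=\tilde p^*$ for all
  $p\in[u_0,v_0]$ and all $n\geq1/h$.
\end{thm}

This contains the existence, uniqueness, and global stability assertions of
\citet[Theorem 5.1]{yz}. The proof is in \ref{app:3}.

\section{Conclusion}
\label{sec:con}

In this paper, we have derived the equilibrium theorem of \cite{yz} from a
single reallocation of tasks. The condition $\delta>1$, which defeats the
usual contraction argument, is what makes distant layers too expensive to
use. As a result, a power of the price operator is constant.

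The reallocation leaves the numbers of partners and all intermediate layers
unchanged. It may therefore be useful in models with richer network
structures, provided that marginal costs stay between two positive constants
and that transaction costs compound from layer to layer.

\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}

\section{Proofs from Section \ref{sec:eq}}
\label{app:1}

\begin{lemma}
  \label{self}
  If $p\in[u_0,v_0]$, then the minimum in \eqref{eq:T} is attained and
  $Tp\in[u_0,v_0]$.
\end{lemma}
\begin{proof}
  The choice $(t,k)=(0,1)$ costs $c(s)$, and every choice costs at least
  $c'(0)(s-t)+\delta c'(0)t\geq c'(0)s$. This gives both bounds. It also
  lets us confine $k$ to the finite set $F=\{k:g(k)\leq c(1)\}$. With
  $t=\theta s$, the objective is a uniformly continuous function of
  $(s,\theta,k)$ on the compact set $X\times[0,1]\times F$. Its minimum over
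  $(\theta,k)$ is therefore attained and continuous in $s$.
\end{proof}

\begin{lemma}
  \label{unroll}
  For $p\in[u_0,v_0]$ and $n\geq0$, $T^np(s)$ is the minimum of
  \eqref{eq:cost} over all plans of depth $n$ for $s$.
\end{lemma}
\begin{proof}
  For $n=0$, the only plan is $x_0=s$ and its cost is $p(s)$. If the claim
  holds for $n$, apply it to $Tp\in[u_0,v_0]$, and in the last term of
  \eqref{eq:cost} substitute
  \begin{equation*}
    Tp(x_n)=\min\left\{c(x_n')+g(k_n)+\delta k_np(x_{n+1}):
      x_n'+k_nx_{n+1}=x_n\right\},
  \end{equation*}
  where $x_n',x_{n+1}\geq0$ and $k_n\in\N$. As
  $K_nx_n=K_nx_n'+K_{n+1}x_{n+1}$, we obtain \eqref{eq:plan} and
  \eqref{eq:cost} at depth $n+1$, with $x_n'$ in place of $x_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $p\in[u_0,v_0]$ and $n\geq N$. Given a plan of depth $n$ for $s$, put
  $m=K_nx_n$ and replace $(x_0,x_n)$ by $(x_0+m,0)$. The result is again a
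  plan for $s$. Since $p(0)=0$, $c'\leq c'(1)$, and $p(x_n)\geq c'(0)x_n$,
  the cost changes by
  \begin{equation*}
    c(x_0+m)-c(x_0)-\delta^nK_np(x_n)
    \leq\left[c'(1)-\delta^nc'(0)\right]m\leq0.
  \end{equation*}
  So the minimum in Lemma~\ref{unroll} may be taken over plans with $x_n=0$,
  and the cost of these plans does not involve $p$.

  Hence $T^N$ takes a single value $p^*$ on $[u_0,v_0]$. By
  Lemma~\ref{self}, $p^*\in[u_0,v_0]$ and $T^np=T^N(T^{n-N}p)=p^*$ for all
  $n\geq N$. In particular $Tp^*=T^{N+1}p=p^*$. Any fixed point
  $q\in[u_0,v_0]$ satisfies $q=T^Nq=p^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{props}]
  Formula \eqref{eq:pstar} is the minimum over plans with $x_n=0$ found
  above. If $s'<s$, take a minimizer for $s$ and multiply each $x_i$ by
  $s'/s$. This is feasible for $s'$, and it is strictly cheaper because some
  $x_i$ is positive. To compare two values of $\delta$ or $g$, use
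  \eqref{eq:pstar} with an $n$ that is large enough for both. The
  constraints are the same, and the objective is nondecreasing in $\delta$
  and $g$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}
\label{app:2}

The integer $N$ depends only on $\delta$, $a$, and $b$, and it satisfies
$\delta^{N-1}a<b$. Choose $j\in\N$ so large that $\epsilon:=(b-a)/(j+1)$
satisfies $\delta^{N-1}a<b-N\epsilon$, and set
\begin{equation*}
  c(x)=bx-\epsilon\left[1-(1-x)^{j+1}\right],\qquad g(k)=b(k-1).
\end{equation*}
Then $c'(x)=b-(b-a)(1-x)^j$ increases strictly from $a$ to $b$, and both
assumptions hold.

Consider \eqref{eq:pstar} with $s=1$ and $n=N$. If some $k_i\geq2$, the cost
is at least $b$. Otherwise every $K_i$ equals 1, and the cost is at least
$\sum_{i<N}(bx_i-\epsilon)=b-N\epsilon$. Thus $p^*(1)\geq b-N\epsilon$. On
the other hand, Lemma~\ref{unroll} and the plan of depth $N-1$ with all
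$k_i=1$ and $x_{N-1}=1$ give $T^{N-1}u_0(1)\leq\delta^{N-1}a<p^*(1)$.\qed

\section{Proof of Theorem \ref{main:st}}
\label{app:3}

Let $G(\lambda)=\E^\lambda g(k)\in[0,\infty]$. As a sum of nonnegative
continuous functions, $G$ is lower semicontinuous. For each $j$ we have
$G(\lambda)\geq g(j)\Pr(k\geq j)$, and this probability tends to 1 as
$\lambda\to\infty$. Hence $G(\lambda)\to\infty$, and
$\Lambda=\{\lambda\geq0:G(\lambda)\leq c(1)\}$ is a compact set
containing~0.

\begin{lemma}
  \label{self:st}
  If $p\in[u_0,v_0]$, then the minimum in \eqref{eq:T2} is attained with
  $\lambda\in\Lambda$, and $\tilde Tp\in[u_0,v_0]$.
\end{lemma}
\begin{proof}
  As in Lemma~\ref{self}, the choice $(t,\lambda)=(0,0)$ costs $c(s)$ and
  every choice costs at least $c'(0)s$. This gives both bounds and lets us
  confine $\lambda$ to $\Lambda$. By convexity,
  $0\leq kp(t/k)\leq kc(t/k)\leq c(1)$, so the series defining
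  $\E^\lambda[kp(t/k)]$ converges uniformly on $X\times\Lambda$. With
  $t=\theta s$, the objective is thus $G(\lambda)$ plus a uniformly
  continuous function on $X\times[0,1]\times\Lambda$. Its minimum over
  $(\theta,\lambda)$ is attained by lower semicontinuity, and is continuous
  in $s$ because $G$ does not depend on $s$.
\end{proof}

\begin{lemma}
  \label{slope}
  Suppose that $p\in[u_0,v_0]$ and that $p-u_0$ is nondecreasing. Then
  $\tilde Tp-u_0$ is nondecreasing, and the minimum in \eqref{eq:T2} may be
  taken over $t\leq\max\{s-h,0\}$.
\end{lemma}
\begin{proof}
  For $\lambda\in\Lambda$, write the objective as
  \begin{equation*}
    c(s-t)+\delta c'(0)t+H_\lambda(t),\qquad
    H_\lambda(t)=\E^\lambda\left[g(k)+\delta k(p-u_0)(t/k)\right].
  \end{equation*}
  The function $H_\lambda$ is nondecreasing, and $c'(s-t)\leq\delta c'(0)$
  when $s-t\leq h$. So the objective is nondecreasing in $t$ on
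  $[\max\{s-h,0\},s]$, which proves the second claim. For the first, put
  $t=\theta s$ and subtract $u_0(s)$ from the objective to get
  \begin{equation*}
    (c-u_0)\big((1-\theta)s\big)+(\delta-1)c'(0)\theta s+H_\lambda(\theta s).
  \end{equation*}
  Each term is nondecreasing in $s$, and hence so is the minimum of their
  sum over $(\theta,\lambda)\in[0,1]\times\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:st}]
  Let $u_n=\tilde T^nu_0$ and $v_n=\tilde T^nv_0$. Both $u_0$ and $v_0$
  satisfy the hypotheses of Lemma~\ref{slope}, so by the two lemmas every
  $u_n$ and $v_n$ does. We claim that $u_n=v_n$ on $X\cap[0,nh]$. This holds
  for $n=0$. If it holds for $n$ and $s\leq(n+1)h$, then by
  Lemma~\ref{slope} the values $u_{n+1}(s)$ and $v_{n+1}(s)$ can be computed
  using only arguments $t/k\leq nh$, and so they coincide.

  Let $M=\lceil1/h\rceil$. Since $\tilde T$ preserves order,
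  $u_M\leq\tilde T^Mp\leq v_M=u_M$ for all $p\in[u_0,v_0]$. Thus
  $\tilde T^M$ is constant on $[u_0,v_0]$, and we conclude as in the last
  paragraph of the proof of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Bertsekas(2022)]{bert}
Bertsekas, D.P., 2022. Abstract Dynamic Programming, 3rd ed. Athena
Scientific.

\bibitem[Coase(1937)]{coase}
Coase, R.H., 1937. The nature of the firm. Economica 4, 386--405.

\bibitem[Du(1989)]{du}
Du, Y., 1989. Fixed points of a class of non-compact operators and
applications. Acta Mathematica Sinica 32, 618--627.

\bibitem[Kamihigashi(2014)]{kami}
Kamihigashi, T., 2014. Elementary results on solutions to the Bellman
equation of dynamic programming: existence, uniqueness, and convergence.
Economic Theory 56, 251--273.

\bibitem[Kikuchi et~al.(2018)]{kns}
Kikuchi, T., Nishimura, K., Stachurski, J., 2018. Span of control,
transaction costs, and the structure of production chains. Theoretical
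Economics 13, 729--760.

\bibitem[Kikuchi et~al.(2021)]{knsz}
Kikuchi, T., Nishimura, K., Stachurski, J., Zhang, J., 2021. Coase meets
Bellman: Dynamic programming for production networks. Journal of Economic
Theory 196, 105287. Numbering follows arXiv:1908.10557.

\bibitem[Krasnosel'skii(1964)]{kras}
Krasnosel'skii, M.A., 1964. Positive Solutions of Operator Equations.
Noordhoff.

\bibitem[Peng et~al.(2026)]{psy}
Peng, C., Stachurski, J., Yang, J., 2026. Dynamic programming without
contractivity. arXiv:2606.12777.

\bibitem[Yu and Zhang(2019)]{yz}
Yu, M., Zhang, J., 2019. Equilibrium in production chains with multiple
upstream partners. Journal of Mathematical Economics 83, 1--10. Numbering
follows arXiv:1908.08208.

\end{thebibliography}
\end{document}
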